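\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Rb}{\overline{\mathcal R}}
\newcommand{\one}{\mathbf 1}
\newcommand{\JJ}{\mathbf J}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Constant depth functions]{Substitution and classification of squarefree monomial ideals with constant depth function}
\author{Claude}
\date{Autonomous unpublished manuscript}
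\subjclass{13C15, 13A30, 13D02, 13F55, 05E40}
\keywords{depth functions, analytic spread, Rees algebras, compressed polytopes}

\begin{abstract}
We extend the theorem of Herzog and Vladoiu on sums and products of ideals with constant depth function to substitutions, and we give a criterion for a squarefree monomial ideal generated in one degree to have a constant depth function. Two questions of Nam and Varbaro are answered in the negative. Having a constant depth function is shown to depend on the base field.
\end{abstract}
\maketitle

\section*{Introduction}

A graded ideal $I$ of $S=K[x_1,\ldots,x_n]$ has a \emph{constant depth function} if $\depth S/I^k$ is the same for all $k\geq 1$. Herzog and Vladoiu \cite{HV} posed the problem of classifying the squarefree monomial ideals with this property. Their main theorem concerns monomial ideals $I$ and $J$ in disjoint sets of variables with Cohen--Macaulay Rees algebras. It says that $I+J$, or equally $IJ$, has a constant depth function exactly when both $I$ and $J$ do. They also solved the problem for edge ideals, matroidal ideals and certain pure forests. H\`a, Trung and Trung \cite[Proposition 4.7]{HTT} removed the Cohen--Macaulay hypothesis for sums of squarefree ideals, and Nguyen and Vu \cite{NgV} computed the depth of all powers of a sum of monomial ideals.

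Nam and Varbaro \cite{NaV} proposed a solution of the general problem. They call $I$ a \emph{summand ideal} if the algebra generated by some homogeneous system of generators of $I$ is a direct summand of $S$, and they prove that a monomial summand ideal with Cohen--Macaulay Rees algebra has a constant depth function. For squarefree ideals they ask two questions. Does every summand ideal have a Cohen--Macaulay Rees algebra? Does a constant depth function force both conditions? They single out the ideals generated in one degree as a case in which the answers might be positive.

Sums and products arise by substituting ideals for the variables of $(x_1,x_2)$ and $(x_1x_2)$. In Section 1 we replace these two ideals by any squarefree ideal with constant depth function that has a last syzygy of degree $x_1\cdots x_n$ (Theorem~\ref{main}). Example~\ref{notfull} shows that the condition on the syzygy cannot be omitted.

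Section 2 treats all squarefree ideals generated in one degree. By Theorem~\ref{class}, such an ideal has a constant depth function if and only if its Newton polytope is the intersection of an affine space with the nonnegative orthant and the modules $\overline{I^k}/I^k$ have large enough depth. In particular it is then a summand ideal. When the Rees algebra is Cohen--Macaulay, the polyhedral condition alone decides.

The last two sections show that the remaining parts of the proposed classification fail. In Section 3 we answer both questions of Nam and Varbaro in the negative, already in a single degree. In fact every squarefree monomial ideal is a monomial localization of one with constant depth function (Theorem~\ref{universal}). In Section 4 we attach to each simplicial complex $\Delta$ a squarefree ideal, generated in one degree, whose depth function is constant if and only if $\Delta$ is Cohen--Macaulay over $K$ (Theorem~\ref{field}). So no classification in terms of the generators alone, valid over all fields, exists.

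\section{Substitution of monomial ideals with constant depth function}

Let $\mm=(x_1,\ldots,x_n)$ and $\one=(1,\ldots,1)$. Ideals are assumed to be nonzero and proper. We write $G(I)$ for the minimal monomial generating set of a monomial ideal $I$, $\Rc(I)$ for its Rees algebra and $\ell(I)$ for its analytic spread. Projective dimensions and Betti numbers refer to $I$ as a module. Thus $\depth S/I=n-1-\pd I$, and the depth function is constant if and only if $\pd I^k$ is constant.

Let $\JJ=(J_1,\ldots,J_n)$ be monomial ideals in pairwise disjoint sets of variables. Put $\JJ^b=J_1^{b_1}\cdots J_n^{b_n}$ and
\[
I(\JJ)=\sum_{x^b\in G(I)}\JJ^b .
\]
Then $I(\JJ)^k=I^k(\JJ)$. We call a squarefree ideal $I$ \emph{full} if $\beta_{p,\one}(I)\neq0$ for $p=\pd I$. This section is devoted to the following result.

\begin{Theorem}\label{main}
Let $I\subset S$ be a full squarefree monomial ideal with constant depth function, and let $\JJ$ be as above.
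\begin{enumerate}
\item[(a)] If $J_1,\ldots,J_n$ have constant depth functions, then so does $I(\JJ)$.
\item[(b)] The converse holds if all $J_j$ are squarefree. It also holds if all $\Rc(J_j)$ are Cohen--Macaulay.
\end{enumerate}
\end{Theorem}

By Theorem~\ref{class} below, fullness is automatic if $I$ is generated in one degree and involves all the variables.

\begin{Example}
For $I=(x_1,x_2)$ and $I=(x_1x_2)$ one recovers the equivalences of \cite[Theorem 1.1]{HV} and \cite[Proposition 4.7]{HTT}. The ideal $(x_1x_2x_3,x_3x_4x_5,x_1x_5x_6)$ of \cite[Example 1.4]{HV} has a constant depth function but is not built from sums and products in disjoint variables. The theorem shows, for squarefree $J_j$, that $J_1J_2J_3+J_3J_4J_5+J_1J_5J_6$ has a constant depth function if and only if all six ideals do.
\end{Example}

We shall use four known facts about a monomial ideal $I$ with $\ell=\ell(I)$.
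\begin{enumerate}
\item[(F1)] $\pd I\geq\pd\sqrt I$ \cite[Theorem 2.6]{HTaT}. In particular $\pd I^k\geq \pd I$ if $I$ is squarefree.
\item[(F2)] $\pd I^k\geq\ell-1$ for some $k$ \cite{Bu}. If $\Rc(I)$ is Cohen--Macaulay, then $\pd I^k\leq \ell-1$ for all $k$. Equality then holds for $k\gg0$, and for all $k$ if it holds for $k=1$ \cite[Proposition 3.3]{EH}.
\item[(F3)] The normal semigroup ring $\Rb=\bigoplus_k\overline{I^k}t^k$ is Cohen--Macaulay by Hochster's theorem, and it is finite over $\Rc(I)$. Hence $\mm\Rb$ has grade $n+1-\ell$, and $\max_k\pd\overline{I^k}=\ell-1$; compare \cite[Lemma 2.5]{HT}.
\item[(F4)] $\Tor_i(I,K)_b\cong\widetilde H_{i-1}(\Gamma_b(I);K)$, naturally in $I$, where $\Gamma_b(I)$ is the complex of all $F\subset\supp b$ with $x^b/\prod_{j\in F}x_j\in I$ \cite[Theorem 1.34]{MS}. In particular, setting variables equal to $0$ does not raise $\pd I^k$. Neither does setting them equal to $1$, which is a localization.
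\end{enumerate}
A squarefree ideal is integrally closed. So (F2) and (F3) give
\begin{equation}\label{pdl}
\pd I=\ell(I)-1\quad\text{if $I$ is squarefree with constant depth function.}
\end{equation}

The double complex in the next proof was used by Bayati and Herzog \cite{BaH} and by Herzog, Moghimipor and Yassemi \cite{HMY}; see also \cite{Ay} for squarefree ideals. The vanishing which makes it minimal is due to Nguyen and Vu \cite{NgV}, and we include a short proof.

\begin{Proposition}\label{formula}
For every monomial ideal $I$, with the convention $\pd J_j^0=0$,
\[
\pd I(\JJ)=\max\Big\{i+\sum_{j=1}^n\pd J_j^{b_j}\ :\ \beta_{i,b}(I)\neq0\Big\}.
\]
\end{Proposition}

\begin{proof}
We first show that, for a monomial ideal $J$ and $a\geq0$, the inclusion $J^{a+1}\subset J^a$ induces zero on $\Tor(-,K)$. Fix a degree $b\neq0$ and $l\in\supp b$. If a monomial of $J^{a+1}$ is divided by one of its variables, the result lies in $J^a$. Hence $F\in\Gamma_b(J^{a+1})$ implies $F\cup\{l\}\in\Gamma_b(J^a)$. The inclusion of complexes thus factors through a cone, and (F4) applies.

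Let $\mathbb F$ be the minimal multigraded resolution of $I$. Replace each summand $S(-b)$ by $\JJ^b$, and each matrix entry $\lambda x^{b-b'}$ by $\lambda$ times the inclusion $\JJ^b\subset\JJ^{b'}$. For a monomial $f$ let $o_j$ be the largest integer with $f\in J_j^{o_j}$. Then $f\in\JJ^b$ if and only if $b\leq o$. The strand of the new complex in degree $f$ is therefore the strand of $\mathbb F$ in degree $o$. So the new complex is acyclic, with zeroth homology $I(\JJ)$.

Lift each inclusion $J_j^{a+1}\subset J_j^a$ to minimal resolutions. Tensor products over $K$ give minimal resolutions $\mathbb G^b$ of $\JJ^b$, of length $\sum_j\pd J_j^{b_j}$. Composing the lifts gives a transitive system of maps $\mathbb G^b\to\mathbb G^{b'}$ for $b'\leq b$. We obtain a double complex whose total complex is a free resolution of $I(\JJ)$. Since $\mathbb F$ is minimal, only maps with $b'\neq b$ occur, and these vanish modulo the variables by the first paragraph. The resolution is therefore minimal.
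\end{proof}

To apply the formula we need last syzygies of the powers of $I$ in prescribed degrees. The module $M$ in the following proof is the critical module of Wang, Lu and Wang \cite{WLW}, who also describe its associated primes.

\begin{Lemma}\label{persist}
Let $I$ be squarefree and full, with $p=\pd I=\ell(I)-1$. There is a set $\mathcal G\subset G(I)$ such that every variable divides a member of $\mathcal G$, and $\beta_{p,\one+a}(I^{k+1})\neq0$ whenever $x^a$ is a product of $k\geq 0$ members of $\mathcal G$, with repetitions allowed.
\end{Lemma}

\begin{proof}
Consider the Koszul homology $M=H_p(x_1,\ldots,x_n;\Rb)=\bigoplus_k\Tor_p(\overline{I^k},K)$. By (F3) there is a regular sequence $\mathbf f$ of length $n-p$ in $\mm\Rb$, and $M\cong\Hom(\Rb/\mm\Rb,\Rb/(\mathbf f))$ by \cite[Theorem 1.6.16]{BH}. So the associated primes of $M$ contain $\mm\Rb$ and have height $n-p$. They are multigraded, and hence correspond to bounded faces of dimension $p$ of the Newton polyhedron of $I$. No bounded face has larger dimension, because $\dim\Rb/\mm\Rb=p+1$.

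Choose $0\neq\xi\in\Tor_p(I,K)_\one\subset M$. Let $F$ be the face belonging to an associated prime of $\Rb\xi$, and let $\mathcal G$ consist of the generators with exponent in $F$. No product of elements $ut$ with $u\in\mathcal G$ annihilates $\xi$. As $\xi$ comes from $H_p(x_1,\ldots,x_n;\Rc(I))$, these multiples of $\xi$ give the required Betti numbers.

Suppose that $x_j$ divides no member of $\mathcal G$. Let $\Rb_F$ be obtained from $\Rb$ by inverting the $ut$ with $u\in\mathcal G$. It is spanned by the Laurent monomials $x^bt^k$ with $\omega\cdot b\geq k\,\omega(F)$ for all $\omega$ in the normal cone of $F$. Here $\omega(F)$ is the value of $\omega$ on $F$. Since $F$ is bounded, it suffices to test strictly positive $\omega$.

Take such an $\omega$ and lower $\omega_j$ to $0$, obtaining $\omega'$. This does not change $\omega(F)$. While $\omega_j>0$, no vertex outside $F$ can reach the value $\omega(F)$, since at the first such moment we would get a bounded face properly containing $F$. So $\omega'$ lies in the normal cone. If $x^bt^k\in\Rb_F$ and $b_j\geq1$, then
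\[
\omega\cdot(b-e_j)\geq\omega'\cdot b\geq k\,\omega(F),
\]
and hence $x^{b-e_j}t^k\in\Rb_F$. Thus $\Rb_F$ is a polynomial ring in $x_j$ over its part of $x_j$-degree $0$, and its Koszul homology lies in $x_j$-degree $0$. But $\xi$ has $x_j$-degree $1$ and survives the localization, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $L=I(\JJ)$ and $p=\pd I$. By \eqref{pdl}, Lemma~\ref{persist} applies. Since $I$ is full and its Betti degrees are squarefree, Proposition~\ref{formula} gives $\pd L=p+\sum_j\pd J_j$. It also gives
\begin{equation}\label{lower}
\pd L^{k+1}\geq p+\sum_j\pd J_j^{1+a_j}
\end{equation}
for every product $x^a$ of $k$ members of $\mathcal G$.

(a) By \eqref{lower}, $\pd L^k\geq\pd L$. The opposite inequality follows from Proposition~\ref{formula}, because $\pd I^k=p$ and $\pd J_j^b\leq\pd J_j$ for all $b\geq0$.

(b) Let $L$ have a constant depth function. Then $\sum_j\pd J_j^{1+a_j}\leq\sum_j\pd J_j$ for all $a$ as in \eqref{lower}. Suppose that the $J_j$ are squarefree. By (F1) we get $\pd J_j^{1+a_j}=\pd J_j$ for each $j$. Taking $x^a=u^k$ with $u\in\mathcal G$ divisible by $x_j$ yields $\pd J_j^{k+1}=\pd J_j$.

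Suppose instead that the $\Rc(J_j)$ are Cohen--Macaulay, and take $a$ with all entries large. Then $\sum_j(\ell(J_j)-1)\leq\sum_j\pd J_j$. By (F2), $\pd J_j=\ell(J_j)-1$ for each $j$, and the depth function of $J_j$ is constant.
\end{proof}

\section{Squarefree monomial ideals of one degree with constant depth function}

We now turn to the classification problem, beginning with a reduction that holds for all squarefree ideals.

\begin{Proposition}\label{reduction}
A squarefree monomial ideal $I$ has a constant depth function if and only if $\pd I=\ell(I)-1$ and $\depth\overline{I^k}/I^k\geq n-\ell(I)$ for all $k$. Here the zero module has infinite depth.
\end{Proposition}

\begin{proof}
By \eqref{pdl} we may assume that $\pd I=\ell-1$. By (F1), the depth function is then constant if and only if $\pd I^k\leq\ell-1$ for all $k$. Since $\pd\overline{I^k}\leq\ell-1$, this inequality is equivalent to $\pd\overline{I^k}/I^k\leq\ell$.
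\end{proof}

Call $I$ \emph{quasi-equigenerated} if its generators have the same degree for some positive weights on the variables. Its \emph{Newton polytope} is the convex hull of the exponent vectors of $G(I)$.

\begin{Theorem}\label{class}
Let $I$ be a quasi-equigenerated squarefree monomial ideal with Newton polytope $P$, and assume that every variable divides a generator. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $P=\aff(P)\cap\RR^n_{\geq0}$;
\item[(b)] $\pd I=\ell(I)-1$;
\item[(c)] $K[G(I)]$ is a direct summand of $S$ as a $K[G(I)]$-module;
\item[(d)] $\depth S/\overline{I^k}$ does not depend on $k$.
\end{enumerate}
They imply that $I$ is full. The depth function of $I$ is constant if and only if {\rm(a)} holds and $\depth\overline{I^k}/I^k\geq n-\ell(I)$ for all $k$. If $\Rc(I)$ is Cohen--Macaulay, it is constant if and only if {\rm(a)} holds.
\end{Theorem}

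\begin{proof}
(a)$\Leftrightarrow$(b): The fiber ring of $I$ is $K[G(I)]$, so $\dim P=\ell(I)-1$. All the exponent vectors are vertices of $P$. Label each face by the least common multiple of its vertices. The faces whose label divides $x^b$ make up $P\cap\{v: v_j=0\text{ whenever } b_j=0\}$, which is empty or a face of $P$. By \cite[Proposition 1.2]{BS}, the labelled face complex supports a free resolution of $I$.

This resolution has length $\ell(I)-1$, and its last module is $S(-\one)$. Hence $\Tor_{\ell(I)-1}(I,K)\neq0$ if and only if no facet has the label $x_1\cdots x_n$, and in that case $I$ is full. The condition says that every facet lies in a coordinate hyperplane. As no coordinate vanishes on all of $P$, this is equivalent to (a).

(a)$\Rightarrow$(c): Let $V$ be the linear span of $P$. By (a), a nonzero $v\in V\cap\NN^n$ is a nonnegative combination of the vertices. A vertex $a$ with positive coefficient has $\supp a\subset\supp v$. Since $a$ is a $0/1$ vector, $v-a\in V\cap\NN^n$. By induction,
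\begin{equation}\label{decomp}
\text{every element of $V\cap\NN^n$ is a sum of vertices of $P$.}
\end{equation}
So the monomials with exponent outside $V$ span a complement of $K[G(I)]$ which is a $K[G(I)]$-module.

(c)$\Rightarrow$(a): Put $A=K[G(I)]$ and let $v\in V\cap\NN^n$. Some positive multiple $cv$ has the form $v'-v''$ with $x^{v'},x^{v''}\in A$. By (c) we have $x^{v''}S\cap A=x^{v''}A$, whence $x^{cv}\in A$. So the rational cone $V\cap\RR^n_{\geq0}$ is the cone over $P$.

(b)$\Leftrightarrow$(d): This follows from (F1) and (F3).

The last two assertions follow from Proposition~\ref{reduction} and (F2).
\end{proof}

The $0/1$ polytopes satisfying (a) are compressed in the sense of \cite{OH,Su}, and \eqref{decomp} is a familiar property of them. For an edge ideal, \eqref{decomp} says that every component of the graph is complete bipartite, in accordance with \cite[Theorem 2.2]{HV}. Part (i) of the next corollary removes the hypothesis of connectedness in codimension one from the classification in \cite[Theorem 2.6]{HV}.

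\begin{Corollary}
{\rm(i)} The facet ideal of a pure simplicial forest has a constant depth function if and only if every facet has a free vertex.

{\rm(ii)} Let $C$ be a totally unimodular matrix and $c\neq0$ an integer vector such that $P=\{v\geq0: Cv=c\}$ is a nonempty subset of $[0,1]^n$. Then $I=(x^v: v\in P\cap\ZZ^n)$ has a constant depth function.
\end{Corollary}

\begin{proof}
(i) The Rees algebra is Cohen--Macaulay and the analytic spread is the number of facets \cite[Proposition 10.3.21, Corollary 10.3.22]{HH}. So $P$ is a simplex. For a simplex, (a) means that each generator contains a variable dividing no other generator.

(ii) The polytope $P$ is integral and satisfies (a). Since it is bounded, the row space of $C$ contains a positive vector, so $I$ is quasi-equigenerated. If $x^b\in\overline{I^k}$, then $\{0\leq v\leq b: Cv=kc\}$ is nonempty, and so contains an integer point. By \eqref{decomp}, $x^b\in I^k$. Thus $\overline{I^k}=I^k$ for all $k$, and Theorem~\ref{class} applies.
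\end{proof}

Part (ii) covers the ideal of perfect matchings of a bipartite graph, and the ideal of directed paths between two given vertices of an acyclic digraph.

\section{Ideals with constant depth function and their Rees algebras}

The aim of this section is to answer the questions of Nam and Varbaro. Our constructions rest on a filtration.

\begin{Lemma}\label{filter}
Let $M_0\subset\cdots\subset M_k$ be monomial ideals of a polynomial ring $B$, and let $D$ be a monomial ideal of a polynomial ring $K[z]$ in further variables. Then $\sum_{j=0}^kD^jM_j$ has a filtration with quotients $K[z]\otimes_KM_0$ and $D^j\otimes_KM_j/M_{j-1}$ for $j=1,\ldots,k$.
\end{Lemma}

\begin{proof}
Use the partial sums. For monomials $g\in D^j$ and $f\in M_j$, the product $gf$ lies in $\sum_{i<j}D^iM_i$ if and only if $f\in M_{j-1}$.
\end{proof}

\begin{Proposition}\label{pyramid}
Let $f_1,\ldots,f_r$ be squarefree monomials in $x_1,\ldots,x_m$, let $w=x_1\cdots x_m$ and $q\geq 1$, and put
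\[
W=(y_1f_1,\ldots,y_rf_r),\qquad I=W+w\,(z_1,\ldots,z_q).
\]
Then $\pd I=r+q-1$ and $\pd I^k=\max\{\pd W^k,\ r+q-1\}$ for all $k\geq1$.
\end{Proposition}

\begin{proof}
Each generator of $I$ has a variable of its own, so the Taylor resolution is minimal and $\pd I=r+q-1$. The inequality $\geq$ now follows from (F1) and (F4).

For the other inequality write $I^k=\sum_jZ^jM_j$, where $Z=(z_1,\ldots,z_q)$ and $M_j=\sum_{i\leq j}w^iW^{k-i}$. Let $j\geq1$. The module $M_j/M_{j-1}$ is generated by the monomials $w^j\prod_i(y_if_i)^{a_i}$ with $|a|=k-j$. It is annihilated by each $y_i$, because $y_iw\in W$. The generators have distinct multidegrees in $y$, of total degree $k-j$, while $M_{j-1}\subset(y_1,\ldots,y_r)^{k-j+1}$. So $M_j/M_{j-1}$ is a free $K[x]$-module, and has projective dimension $r$ over $K[x,y]$. Since $\pd Z^j=q-1$, Lemma~\ref{filter} completes the proof.
\end{proof}

We may replace each $y_i$ and each $z_l$ by a product of new variables. By Proposition~\ref{formula} this does not change $\pd I^k$, and it can be done so that all generators get the same degree. We call this \emph{padding}.

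\begin{Theorem}\label{universal}
Every squarefree monomial ideal $J$ is obtained, by setting some variables equal to $1$, from a squarefree monomial ideal $I$ which is generated in one degree and has a constant depth function. If $\Rc(J)$ is not Cohen--Macaulay, then neither is $\Rc(I)$.
\end{Theorem}

\begin{proof}
Apply Proposition~\ref{pyramid} with $G(J)=\{f_1,\ldots,f_r\}$ and $q=m$, and pad. As $\pd W^k\leq r+m-1$, the depth function is constant. Setting all new variables equal to $1$ gives $J+(w)=J$. Inverting them turns $\Rc(I)$ into a Laurent polynomial ring over $\Rc(J)$.
\end{proof}

For explicit examples take variables $x_{ij}=x_{ji}$ with $0\leq i<j\leq3$, and put
\[
u_i=\prod_{j\neq i}x_{ij},\qquad U=(y_0u_0,\,y_1u_1,\,y_2u_2,\,y_3u_3).
\]
The $u_i$ are the edges of the clutter $Q_6$ of Seymour \cite{Se}.

\begin{Lemma}\label{U}
Over every field, $\pd U=3$ and $\pd U^k=5$ for $k\geq2$.
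\end{Lemma}

\begin{proof}
The Taylor resolution gives $\pd U=3$, and $\ell(U)=4$. A monomial $\prod x_{ij}^{b_{ij}}\prod y_i^{c_i}$ lies in $\overline{U^k}$ if and only if
\[
\Pi=\Big\{\delta\in\RR^4:\ \sum\delta_i=k,\ \ 0\leq\delta_i\leq c_i,\ \ \delta_i+\delta_j\leq b_{ij}\Big\}
\]
is nonempty. It lies in $U^k$ if and only if $\Pi$ contains an integer point.

A vertex $\delta$ of $\Pi$ is determined by $\sum\delta_i=k$ and three further independent equations, each giving an integer value to some $\delta_i$ or some $\delta_i+\delta_j$. If one of them is of the first kind, the other two make two further coordinates integral, so $\delta\in\ZZ^4$. Otherwise $\delta_0+\delta_j\in\ZZ$ for $j=1,2,3$, and so $2\delta_0\in\ZZ$. Hence $\delta$ lies in $\ZZ^4$ or in $(\frac12+\ZZ)^4$.

Let $\delta\in\Pi\cap(\frac12+\ZZ)^4$. If $\delta_i+\delta_j<b_{ij}$ for some pair, round these two coordinates up and the other two down. The result is an integer point of $\Pi$. If $\delta_i+\delta_j=b_{ij}$ for all pairs, then $\sum b_{ij}=3k$, which forces $\Pi=\{\delta\}$.

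It follows that $\overline{U^k}/U^k$ is annihilated by the six $x_{ij}$ and is free over $K[y]$, with one generator for each $\delta\in(\frac12+\NN)^4$ of sum $k$. For $k\geq2$ it thus has projective dimension $6$. Since $\pd\overline{U^k}\leq3$, we get $\pd U^k=5$.
\end{proof}

\begin{Example}
(i) By Theorem~\ref{class}, $U$ is a summand ideal. By Lemma~\ref{U} and (F2), $\Rc(U)$ is not Cohen--Macaulay. This answers the first question of \cite{NaV}.

(ii) Let $w=\prod_{i<j}x_{ij}$ and $I=U+w(z_1,z_2)$, an ideal with six generators in twelve variables. By Proposition~\ref{pyramid}, $\depth S/I^k=6$ for all $k$. Inverting the $y_i$ turns $I$ into $J=(u_0,\ldots,u_3)$. We have $w\notin J^2$ and $x_{ij}w\in(u_iu_j)$, so $\pd J^2=5>\ell(J)-1$. Thus $\Rc(J)$ and $\Rc(I)$ are not Cohen--Macaulay. This answers the second question, and padding gives an example generated in degree $7$.
\end{Example}

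The following example shows that fullness is needed in Theorem~\ref{main}, and that the assumption on the degrees is needed in Theorem~\ref{class}.

\begin{Example}\label{notfull}
(i) Let $J$ be any squarefree monomial ideal in $m$ variables, and let $Z=(z_1,\ldots,z_m)$. With four further variables put
\[
C=(x_1x_2,x_3x_4),\quad L_1=C+x_2x_3J,\quad L_2=C+x_1x_4Z,\quad L=L_1+L_2 .
\]
We claim that $\pd L^k=m+1$ for all $k$. By Proposition~\ref{pyramid}, all powers of $C+(x_2x_3v)$ have projective dimension $2$. So Proposition~\ref{formula} gives $\pd L_i^k\leq m+1$ for $i=1,2$. Since $x_2x_3\cdot x_1x_4\in C^2$, we have $L^k=L_1^k+L_2^k$.

The pairs $(\alpha,\gamma)$ for which $x_1^\alpha x_3^{k-\alpha}x_2^\gamma x_4^{k-\gamma}$ divides a given monomial form a rectangle. For a monomial of $L_1^k\cap L_2^k$, this rectangle has a point with $\alpha\leq\gamma$ and one with $\alpha\geq\gamma$, so it meets the diagonal. Hence $L_1^k\cap L_2^k=C^k$. As $\pd C^k=1$, we obtain $\pd L^k\leq m+1$. Equality follows from (F1), (F4) and $\pd L_2=m+1$.

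The case $m=1$ shows that $E=(x_1x_2,x_3x_4,x_2x_3v,x_1x_4z)$ has a constant depth function. The substitution $v\mapsto J$, $z\mapsto Z$ preserves this property for every $J$. So Theorem~\ref{main}(b) fails for $E$.

(ii) Setting $v=1$ in $E$ gives $I=(x_1x_2,x_2x_3,x_3x_4,x_1x_4z)$, and then setting $z=1$ gives $(x_1,x_3)(x_2,x_4)$. By (F1) and (F4), $\pd I^k=2$ for all $k$. Let $A$ be the algebra generated by any homogeneous system of generators of $I$. It contains the three quadrics and an element involving $z$, so $\dim A\geq4$. If $A$ were a direct summand of $S$, then $H_I^{\dim A}(S)\neq0$, as observed in \cite{NaV}. But $H^i_I(S)=0$ for $i>\pd S/I=3$ by \cite{Ly}. So $I$ has a constant depth function and is not a summand ideal.
\end{Example}

\section{Constant depth functions and the base field}

Betti numbers of powers of monomial ideals are known to depend on the characteristic; see \cite{BMSW}. Condition (a) of Theorem~\ref{class} does not. We show that the other condition of that theorem is as intricate as the Cohen--Macaulay property of a simplicial complex.

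\begin{Theorem}\label{field}
For every simplicial complex $\Delta$ there is a set of squarefree monomials of one degree such that, over any field $K$, the ideal which they generate has a constant depth function if and only if $K[\Delta]$ is Cohen--Macaulay.
\end{Theorem}

For instance, a triangulation of the real projective plane gives an ideal whose depth function is constant exactly when $\operatorname{char}K\neq2$. The proof needs two lemmas. The first transfers $\depth K[\Delta]$ to a Rees algebra.

\begin{Lemma}\label{rees}
Let $d=\dim K[\Delta]$. There are an integer $s$ and a squarefree monomial ideal $N$ in more than $s+d$ variables, both independent of $K$, such that
\[
\depth\Rc(N)=\depth K[\Delta]+s+2 .
\]
\end{Lemma}

\begin{proof}
Choose $s\geq3$ with $\binom s2>s+d$. Write $K[\Delta]=K[z_1,\ldots,z_e]/D$ with $D\neq 0$ squarefree and $e>s+d$, adding variables to $D$ if necessary. In $B=K[x_{ij}:0\leq i<j\leq s]$ put
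\[
u_i=\prod_{j\neq i}x_{ij},\quad A=(u_0,\ldots,u_s),\quad w=\prod_{1\leq i<j\leq s}x_{ij},\quad h=wu_0,
\]
and let $N=A+wD$. Comparing exponents gives
\begin{equation}\label{rel}
x_{0i}w\in(u_i),\qquad x_{ij}h\in(u_iu_j),\qquad wh\in(u_1u_2u_3).
\end{equation}
Moreover $hu^a\notin A^{|a|+2}$ for all $a\in\NN^{s+1}$. Otherwise there would be $\delta\in\ZZ^{s+1}$ with sum $2$ and $\delta_i+\delta_j\leq1$ for all $i\neq j$. Some $\delta_i$ is positive, so all other entries are at most $1-\delta_i\leq0$, and the sum is at most $1$.

Let $R=\Rc(N)$ and $R'=R+R\,ht^2$. The cyclic module $R'/R$ is annihilated by the $x_{ij}$ and by $wDt$, by \eqref{rel}, and by $D$, since $hD=u_0\cdot wD$. If $g$ is a monomial of $K[z]$ outside $D$, then $ghu^a\notin N^{|a|+2}$, and these monomials are distinct. Hence $R'/R\cong K[\Delta][T_0,\ldots,T_s]$, with $T_i$ corresponding to $u_it$. Its depth is $\depth K[\Delta]+s+1$.

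By \eqref{rel}, the component of $R'$ of $t$-degree $k$ is $N^k+hA^{k-2}$, where the second summand is absent for $k<2$. This equals $\sum_jD^jM_j$ with
\[
M_j=hA^{k-2}+\sum_{i\leq j}w^iA^{k-i}.
\]
Let $j\geq1$ and $Q=(x_{01},\ldots,x_{0s})$. The module $M_j/M_{j-1}$ is generated by the $w^ju^a$ with $|a|=k-j$, and is annihilated by $Q$. The generators with $a_0>0$ vanish: for $j=1$ because $wu_0=h$, and for $j\geq2$ because $w^2u_0\in A^3$. The others have distinct multidegrees in the variables of $Q$, of total degree $k-j$, while $M_{j-1}\subset Q^{k-j+1}$. So $M_j/M_{j-1}$ is free over $K[x_{ij}:1\leq i<j\leq s]$ and has depth $\binom s2$.

By Lemma~\ref{filter}, every component of $R'$ has depth at least $1+\min\{e,\binom s2\}\geq s+d+2$ over $B[z]$. Therefore $\depth R'\geq s+d+2>\depth R'/R$, and the depth lemma gives $\depth R=\depth R'/R+1$.
\end{proof}

The second lemma recovers the depth of a Rees algebra from the powers of another ideal.

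\begin{Lemma}\label{dual}
Let $N\subset K[x_1,\ldots,x_m]$ be generated by squarefree monomials $g_1,\ldots,g_r$. Put $w=x_1\cdots x_m$,
\[
W=(y_1w/g_1,\ldots,y_rw/g_r)\quad\text{and}\quad\pi=m+r-\depth\Rc(N).
\]
For a multidegree $b$ let $\mu(b)$ be the least of its $y$-entries. There is an integer $c\geq 0$, independent of $K$, such that:
\begin{enumerate}
\item[(i)] if $\beta_{i,b}(W^k)\neq0$ and $\mu(b)\geq c$, then $i\leq\pi$;
\item[(ii)] there are $k$ and $b$, with $\mu(b)$ arbitrarily large, for which $\beta_{\pi,b}(W^k)\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The ring $\Rc(W)$ is generated by the $x_j$, the $y_l$ and the $T_l=y_l(w/g_l)t$. So
\[
H_i=H_i(x,y;\Rc(W))=\bigoplus_k\Tor_i(W^k,K)
\]
is a finitely generated multigraded $K[T_1,\ldots,T_r]$-module. Put $\tau=(wt)^{-1}$ and $T=T_1\cdots T_r$. Then $y_l=T_lg_l\tau$, and the elements $x_j,T_l,\tau$ are algebraically independent. Hence $\Rc(W)_T$ is the Laurent polynomial ring in the $T_l$ over $K[x,g_1\tau,\ldots,g_r\tau]\cong\Rc(N)$, and
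\[
(H_i)_T\cong H_i(x,g_1\tau,\ldots,g_r\tau;\Rc(N))\otimes_KK[T_1^{\pm1},\ldots,T_r^{\pm1}].
\]
By depth sensitivity of the Koszul complex, this module is zero for $i>\pi$ and nonzero for $i=\pi$.

Multiplication by $T_l$ raises the $y_l$-degree by one and fixes the other $y$-degrees. Multiplying a suitable element of $H_\pi$ by powers of $T$ proves (ii). For $i>\pi$, some power $T^\alpha$ annihilates $H_i$. By finite generation, every homogeneous element whose $y$-degrees are all large lies in $T^\alpha H_i=0$. This proves (i) for a given field.

Finally, the corresponding Koszul homology over $\ZZ$ is finitely generated over $\ZZ[T_1,\ldots,T_r]$, so it has $p$-torsion for only finitely many primes $p$. By the universal coefficient theorem, only finitely many different families $(\beta_{i,b}(W^k))_{i,b,k}$ occur as $K$ varies. Each family determines $\pi$, by (i) and (ii). So one $c$ serves for all fields.
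\end{proof}

\begin{proof}[Proof of Theorem~\ref{field}]
Take $d$, $s$ and $N$ from Lemma~\ref{rees}, and take $m$, $r$, $W$, $\pi$ and $c$ from Lemma~\ref{dual}. Put $\nu=c+m+r$, and let $V$ be the sum of $\nu$ copies of $U$ in disjoint sets of variables. We claim that
\begin{equation}\label{V}
\pd V^a=4\nu-1+2\min\{\nu,a-1\}\qquad(a\geq1).
\end{equation}
By (F4), $\beta_{i,b}((x_1,\ldots,x_\nu)^a)\neq0$ if and only if $|b|=a+i$ and $|\supp b|>i$. Such a $b$ has at most $\min\{\nu,a-1\}$ entries greater than $1$. This bound is attained with $i=\nu-1$ and all entries positive. So \eqref{V} follows from Proposition~\ref{formula} and Lemma~\ref{U}.

Let $W'$ be obtained from $W$ by substituting disjoint copies of $V$ for $y_1,\ldots,y_r$. By Proposition~\ref{formula}, $\pd (W')^k$ is the maximum of $i+\sum_l\pd V^{b_l}$ over all nonzero $\beta_{i,b}(W^k)$, where $b_1,\ldots,b_r$ are the $y$-entries of $b$. If $\mu(b)<c$, then by \eqref{V} this number is at most
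\[
(m+r)+r(6\nu-1)-2(\nu-c)<r(6\nu-1).
\]
If $\mu(b)\geq c$, it is at most $\pi+r(6\nu-1)$ by Lemma~\ref{dual}(i). This value is attained, by Lemma~\ref{dual}(ii). Thus
\[
\max_k\pd(W')^k=\pi+r(6\nu-1)=m+6\nu r-s-2-\depth K[\Delta].
\]

The ideal $W'$ has $4\nu r$ squarefree generators, each with a variable of its own. We may therefore apply Proposition~\ref{pyramid} to $W'$ with
\[
q=m+2\nu r-s-1-d,
\]
which is positive because $m>s+d$. The resulting ideal has a constant depth function if and only if
\[
m+6\nu r-s-2-\depth K[\Delta]\leq4\nu r+q-1,
\]
that is, if and only if $\depth K[\Delta]\geq d$. None of the choices depends on $K$, and padding makes the ideal generated in one degree.
\end{proof}

\end{document}
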